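\documentclass[a4paper,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{leftmargin=*}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\opL}{\mathcal{L}}
\newcommand{\opH}{\mathcal{H}}
\newcommand{\band}{\mathcal{B}}
\newcommand{\mm}{\mathrm{m}}
\newcommand{\chr}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\real}{Re}

\begin{document}

\title[Grushin operators in the plane: a short proof]{A short proof of the optimal multiplier theorem for Grushin operators in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
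Dall'Ara and Martini proved a Mihlin--H\"ormander theorem with the optimal smoothness condition $s>1$ for the operators $-\partial_x^2-V(x)\partial_y^2$ on $\RR^2$, where $V$ is a doubling single-well coefficient with H\"older continuous derivative off the origin. We give a short self-contained proof, which requires no regularity of $V$. Estimates for eigenvalue gaps and matrix coefficients are replaced by a single Bernstein-type inequality for functions of Schr\"odinger operators, which follows from the reproducing formula for band-limited functions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the results}

Let $\opL$ be a nonnegative self-adjoint operator on an $L^2$ space. A theorem of Mihlin--H\"ormander type asserts that $\mm(\opL)$ is of weak type $(1,1)$ and bounded on $L^p$, $1<p<\infty$, as soon as the multiplier $\mm$ has $s$ derivatives in a local, scale-invariant sense. For the Laplacian on $\RR^n$ the sharp condition is $s>n/2$ \cite{hormander}. For an operator with Gaussian heat kernel bounds on a doubling space of homogeneous dimension $Q$, the condition $s>Q/2$ is sufficient \cite{hebisch,DOS}, but it need not be sharp.

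We are concerned with the Grushin operators
\begin{equation}\label{eq:grushin}
\opL=-\partial_x^2-V(x)\partial_y^2
\end{equation}
on $\RR^2$. When $V(x)\simeq|x|^D$, the general theory applies with $Q=2+D/2$ \cite{RS}. The Euclidean condition $s>1$ was obtained for $V(x)=x^2$ in \cite{MS,MM}, for $V(x)=|x|$ in \cite{CS}, and for certain perturbations of $|x|^D$, $1<D\leq2$, in \cite{DM0}. Dall'Ara and Martini \cite[Theorem 1.1]{DM1} then removed the restriction on the degree. Their theorem applies to every continuous $V\geq0$, not identically zero and $C^1$ off the origin, such that
\begin{subequations}\label{eq:DM}
\begin{gather}
V(-x)\simeq V(x)\simeq xV'(x), \label{eq:DMa}\\
|V'(xe^h)-V'(x)|\lesssim|V'(x)|\,|h|^\theta \label{eq:DMb}
\end{gather}
\end{subequations}
for some $\theta\in(0,1)$ and all $x\neq0$, $|h|\leq1$. These operators are elliptic where $x\neq0$, so the threshold $1$ cannot be lowered \cite{KST}.

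The purpose of this paper is to give a short proof of that theorem. We assume only that $V:\RR\to[0,\infty)$ is measurable and that
\begin{equation}\label{eq:ass}
\kappa^{-1}w(|x|)^2\leq V(x)\leq w(|x|)^2,\qquad w(\lambda t)\leq\kappa\lambda^dw(t)
\end{equation}
for all $x\neq0$, $t>0$ and $\lambda\geq1$, where $\kappa\geq1$ and $d>0$ are constants and $w:(0,\infty)\to(0,\infty)$ is nondecreasing and unbounded.

This is weaker than \eqref{eq:DMa} alone. Indeed, integrating $cV\leq xV'\leq CV$ gives $\lambda^cV(x)\leq V(\lambda x)\leq\lambda^CV(x)$ for $\lambda\geq1$, so that \eqref{eq:ass} holds with $w(t)=\max\{V(t),V(-t)\}^{1/2}$ and $d=C/2$. Hence the following statement contains \cite[Theorem 1.1]{DM1}. In it, $L^\infty_s$ is the $L^\infty$ Sobolev space of order $s$ on $\RR$, whose elements are taken to be continuous.

\begin{thm}\label{thm:main}
Suppose that $V$ satisfies \eqref{eq:ass}, and let $s>1$. Then the operator \eqref{eq:grushin} has the following properties.
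\begin{enumerate}[label=(\roman*)]
\item\label{en:l1} If $\mm:\RR\to\CC$ is supported in $[-1,1]$, then
\[
\sup_{t>0}\|\mm(t\opL)\|_{L^1\to L^1}\lesssim_s\|\mm\|_{L^\infty_s}.
\]
\item\label{en:mh} If $0\neq\eta\in C_c^\infty((0,\infty))$, $\mm:\RR\to\CC$ and $1<p<\infty$, then
\begin{align*}
\|\mm(\opL)\|_{L^1\to L^{1,\infty}}&\lesssim_{s,\eta}\sup_{t>0}\|\mm(t\cdot)\eta\|_{L^\infty_s},\\
\|\mm(\opL)\|_{L^p\to L^p}&\lesssim_{s,\eta,p}\sup_{t>0}\|\mm(t\cdot)\eta\|_{L^\infty_s}.
\end{align*}
\end{enumerate}
\end{thm}

Thus $V$ need not be continuous or monotone on the half-lines; any measurable $V\simeq|x|^D$ with $D>0$ is allowed. Under the assumptions \eqref{eq:DM}, the sequel \cite{DM2} builds on \cite{DM1} to replace the $L^\infty$ Sobolev norm by an $L^2$ one. That refinement is not addressed here.

\subsection{Proof strategy}

As in \cite{MM,DM1}, we take the Fourier transform in $y$, which turns $\opL$ into the family $\opH_\xi=-\partial_x^2+\xi^2V$, and we derive decay in $y$ from regularity in $\xi$. In \cite{DM1} this regularity is obtained by differentiating the eigenfunctions of $\opH_\xi$ and applying Schur's test to the resulting matrix. This calls for two-sided bounds on eigenvalue gaps, Agmon estimates, and a summable decay of the matrix coefficients of $V$, which is where \eqref{eq:DMb} enters. The recent multiplier theorem on the Engel group \cite{HY} also relies on the decay of matrix coefficients, and on the gap bounds of \cite{DM1}.

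Here no individual eigenvalue or matrix coefficient is estimated. We show instead that, if $F$ is even, suitably normalised, and has Fourier transform supported in $[-R,R]$, then
\begin{equation}\label{eq:intro}
\bigl\|F(\sqrt{\opH_\xi})-F(\sqrt{\opH_\zeta})\bigr\|_{L^2\to L^2}\leq3R\,\frac{|\xi^2-\zeta^2|}{|\xi\zeta|}.
\end{equation}
The only estimate on the potential that goes into this is $0\leq\xi^2V\leq\opH_\xi$.

Now let $u=F(\sqrt\opL)h$, where $h$ is a bounded function supported in a unit box. By \eqref{eq:intro} and Plancherel's theorem, the integral of $|u|^2$ over the strip $|y|\simeq Y$ is $O(R/Y)$. By finite propagation speed, the part of $\supp u$ in that strip has area $O(RY)$. So each dyadic strip contributes $O(R)$ to $\|u\|_1$, and the growth of $V$ only affects the number of strips, which is $O(\log2R)$. The resulting bound $R\log(2R)$ accounts for the condition $s>1$.

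Inequality \eqref{eq:intro} is a version, for relatively form-bounded perturbations, of Peller's operator Bernstein inequality \cite{peller} (see \cite[\S1.4]{AP}). The idea of separating the variables in a divided difference by means of the sinc kernel is taken from Aleksandrov, Peller, Potapov and Sukochev \cite[\S6]{APPS}. What appears to be new is its application to the family $\opH_\xi$, together with the strip argument above. The other ingredients are standard: we use the wave equation as in \cite{CGT,CoS,sikora}, and the Calder\'on--Zygmund argument of \cite{hebisch,DMc,DOS}. We prove all of these in the form needed, so that the paper relies only on textbook results.

\subsection{Structure of the paper}

Section \ref{s:geometry} contains the basic facts about $\opL$. In Section \ref{s:reduction}, Theorem \ref{thm:main} is reduced to an $L^1$ estimate for band-limited multipliers. Section \ref{s:bernstein} proves \eqref{eq:intro}, and Section \ref{s:L1} deduces the $L^1$ estimate. The reader familiar with multiplier theorems may go directly to the last two sections.

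\subsection{Notation}

We write $A\lesssim B$ if $A\leq CB$, and $A\simeq B$ if also $B\lesssim A$. From Section \ref{s:geometry} onwards, constants may depend on $\kappa$, $d$, the fixed exponents and the fixed cutoffs, but not otherwise on $V$. The norm of $L^2(\RR)$ is $\|\cdot\|$. For $F$ on $\RR$ and $f$ on $\RR^2$ we set
\[
\hat F(\tau)=\int F(t)e^{-it\tau}\,dt,\qquad f^\xi(x)=\int f(x,y)e^{-iy\xi}\,dy.
\]
Operator bounds on $L^1$ are proved for functions in $L^1\cap L^2$, and extend by density.

\section{Grushin operators and their geometry}\label{s:geometry}

\subsection{Summary of the results}

Set $\nabla_Vf=(\partial_xf,\partial_y(V^{1/2}f))$. We realise $\opL$ as the self-adjoint operator of the closed form $\|\nabla_Vf\|_2^2$, defined for all $f\in L^2(\RR^2)$ with $\nabla_Vf\in L^2$. Likewise, for $\xi\neq0$, let $\opH_\xi$ be the operator of the form $\|u'\|^2+\xi^2\|V^{1/2}u\|^2$ on
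\[
\{u\in L^2(\RR):u',V^{1/2}u\in L^2(\RR)\}.
\]
Since $V\to\infty$ at infinity, $\opH_\xi$ has an orthonormal basis of eigenfunctions, with strictly positive eigenvalues tending to infinity. By Plancherel's theorem, $\opL$ is the direct integral of the $\opH_\xi$. In particular $\opL$ is injective, and
\begin{equation}\label{eq:fibre}
(F(\sqrt\opL)f)^\xi=F(\sqrt{\opH_\xi})f^\xi
\end{equation}
for bounded Borel $F$. There is no other self-adjoint realisation of \eqref{eq:grushin}; see Section \ref{ss:sa}.

In place of the control balls we use the boxes
\[
B(z_0,r)=\{(x,y):|x-x_0|\leq r,\ |y-y_0|\leq rw(|x_0|+r)\},
\]
where $z_0=(x_0,y_0)$ and $r>0$. By \eqref{eq:ass}, with $Q=2+d$,
\begin{equation}\label{eq:doubling}
|B(z_0,r)|=4r^2w(|x_0|+r),\qquad|B(z_0,\lambda r)|\lesssim\lambda^Q|B(z_0,r)|\quad(\lambda\geq1).
\end{equation}
The triangle inequality in each coordinate and the monotonicity of $w$ give
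\begin{equation}\label{eq:engulf}
B(z,r)\cap B(z',r')\neq\emptyset\quad\Longrightarrow\quad B(z',r')\subseteq B(z,r+2r').
\end{equation}

We shall also use \emph{rescaling}. For $r,c>0$, the substitution $(x,y)=(r\tilde x,c\tilde y)$ turns $r^2\opL$ into the Grushin operator with coefficient $(r/c)^2V(r\cdot)$. This coefficient satisfies \eqref{eq:ass} with the function $(r/c)w(r\cdot)$ and the same $\kappa$ and $d$, and boxes of radius $r\rho$ become boxes of radius $\rho$.

\begin{prp}[Finite propagation speed]\label{prp:fps}
Let $F$ be an even Schwartz function with $\supp\hat F\subseteq[-R,R]$. If $f\in L^2(\RR^2)$ is supported in $B(z_0,r)$, then $F(\sqrt\opL)f$ is supported in $B(z_0,r+R)$.
\end{prp}

Fix an even Schwartz function $\Phi$ with $\Phi(0)=1$, $\hat\Phi\geq0$ and $\supp\hat\Phi\subseteq[-1/2,1/2]$. By Fourier inversion, $\Phi>0$ on $(-\pi,\pi)$.

\begin{prp}[Smoothing]\label{prp:smoothing}
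If $f\in L^2(\RR^2)$ is supported in $B(z_0,r)$, then $\Phi(r\sqrt\opL)f$ is supported in $B(z_0,2r)$ and
\[
\|\Phi(r\sqrt\opL)f\|_\infty\lesssim|B(z_0,r)|^{-1}\|f\|_1.
\]
\end{prp}

Results of this kind are well known; compare \cite{RS} and \cite[\S3]{DM1}.

\subsection{Essential self-adjointness}\label{ss:sa}

We recall the argument of \cite[Proposition 3.1]{DM1}, which serves only to identify the operator. Let $f\in L^2$ be orthogonal to $(1+\opL)(u\otimes v)$ for all $u,v\in C_c^\infty(\RR)$. Letting $v$ vary, and $u$ range over a countable dense set, we find that $f^\xi$ is orthogonal to $(1+\opH_\xi)C_c^\infty(\RR)$ for almost all $\xi$. A Schr\"odinger operator with nonnegative, locally square-integrable potential is essentially self-adjoint on $C_c^\infty$ \cite[Theorem X.28]{ReedSimon}. Hence $f=0$, and $\opL$ is essentially self-adjoint on $C_c^\infty(\RR^2)$.

\subsection{Finite propagation speed}

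We prove Proposition \ref{prp:fps} by a weighted energy estimate. Let $\rho=r+R$ and
\[
\omega(x,y)=\min\Bigl\{\rho,\ \max\Bigl\{|x-x_0|,\frac{|y-y_0|}{w(|x_0|+\rho)}\Bigr\}\Bigr\}.
\]
This function is bounded and Lipschitz, with $\omega\leq r$ on $B(z_0,r)$ and $\omega=\rho$ off $B(z_0,\rho)$. As $V^{1/2}\leq w(|x_0|+\rho)$ a.e.\ on $B(z_0,\rho)$, we have $|\nabla_V\omega|\leq1$ a.e.

For $g$ in the domain of $\opL$ and $N>0$, set
\[
u(t)=\int_0^t\cos(\tau\sqrt\opL)g\,d\tau,\qquad E(t)=\int_{\RR^2}e^{2N\omega}\bigl(|\partial_tu|^2+|\nabla_Vu|^2\bigr).
\]
Since $\partial_t^2u=-\opL u$ and $e^{2N\omega}\partial_tu$ is in the form domain,
\[
|E'(t)|=4N\Bigl|\real\int_{\RR^2}e^{2N\omega}\,\overline{\partial_tu}\;\nabla_V\omega\cdot\nabla_Vu\Bigr|\leq2NE(t).
\]
Therefore $\|e^{N\omega}\cos(t\sqrt\opL)g\|_2\leq e^{N|t|}\|e^{N\omega}g\|_2$, and by density this holds for every $g\in L^2$. Taking $g=f$ gives
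\[
\|\cos(t\sqrt\opL)f\|_{L^2(\RR^2\setminus B(z_0,\rho))}\leq e^{N(|t|-R)}\|f\|_2.
\]
Letting $N\to\infty$, we see that the left-hand side vanishes for $|t|<R$. It remains to write $F(\sqrt\opL)=\frac1{2\pi}\int_{-R}^R\hat F(t)\cos(t\sqrt\opL)\,dt$. \qed

\subsection{A spectral projector bound}

Proposition \ref{prp:smoothing} will follow from the next lemma.

\begin{lem}\label{lem:proj}
For all $r>0$ and $f\in L^1\cap L^2(\RR^2)$,
\[
\|\chr_{[0,1]}(r\sqrt\opL)f\|_2\lesssim\int_{\RR^2}|f(z)|\,|B(z,r)|^{-1/2}\,dz.
\]
\end{lem}

\begin{proof}
By rescaling we may take $r=1$. Let $u$ be a unit vector in the range of $\chr_{[0,1]}(\opH_\xi)$, let $x_0\in\RR$, and put $\Lambda=|\xi|w(|x_0|+1)$. We claim that
\begin{equation}\label{eq:pointwise}
|u(x_0)|\lesssim(1+\Lambda)^{-1}.
\end{equation}
The quantities $\|u'\|$, $\|\xi V^{1/2}u\|$ and $\|\opH_\xi u\|$ are at most $1$, and $\|u\|_\infty^2\leq\|u\|\|u'\|\leq1$.

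Suppose that $|x_0|\leq2$. Since $\int_{|x|\geq1/4}|u|^2\geq1/2$, we have
\[
1\geq\|\xi V^{1/2}u\|\gtrsim|\xi|w(1/4)\gtrsim\Lambda,
\]
and \eqref{eq:pointwise} follows. Suppose instead that $|x_0|>2$, and let $v=\chi u$, where $\chi$ is the translate by $x_0$ of a fixed function in $C_c^\infty((-1,1))$ equal to $1$ at $0$. Then $\xi^2V\gtrsim\Lambda^2$ on $\supp v$, while $v'$ and $\opH_\xi v=\chi\opH_\xi u-2\chi'u'-\chi''u$ have norm $O(1)$. So $\Lambda^2\|v\|^2\lesssim\langle\opH_\xi v,v\rangle\lesssim\|v\|$, whence $|u(x_0)|^2\leq\|v\|\|v'\|\lesssim\Lambda^{-2}$. This proves \eqref{eq:pointwise}.

Pairing $f^\xi$ with all such $u$, we obtain
\[
\|\chr_{[0,1]}(\opH_\xi)f^\xi\|\lesssim\int_{\RR^2}\frac{|f(x,y)|}{1+|\xi|w(|x|+1)}\,dx\,dy.
\]
Take the $L^2$ norm in $\xi$, and use \eqref{eq:fibre}, Minkowski's inequality and \eqref{eq:doubling}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:smoothing}]
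The support is given by Proposition \ref{prp:fps}. If $z\in B(z_0,2r)$, then $B(z_0,r)\subseteq B(z,5r)$ by \eqref{eq:engulf}, so $|B(z_0,r)|\lesssim2^{jQ}|B(z,2^{-j}r)|$ for all $j\geq0$. Let $\Pi_j=\chr_{[0,2^j]}(r\sqrt\opL)$. By Lemma \ref{lem:proj}, every $g\in L^2$ supported in $B(z_0,2r)$ satisfies
\[
\|\Pi_jg\|_2\lesssim2^{jQ/2}|B(z_0,r)|^{-1/2}\|g\|_1.
\]
Splitting the spectrum dyadically and using the decay of $\Phi$, we get
\[
|\langle\Phi(r\sqrt\opL)f,g\rangle|\lesssim\sum_{j\geq0}2^{-j(Q+1)}\|\Pi_jf\|_2\|\Pi_jg\|_2\lesssim\frac{\|f\|_1\|g\|_1}{|B(z_0,r)|}
\]
for all such $g$, and the $L^\infty$ bound follows by duality.
\end{proof}

\section{Reduction to an \texorpdfstring{$L^1$}{L1} estimate}\label{s:reduction}

\subsection{Summary of the results}

We work with the following classes of band-limited functions.

\begin{dfn}
For $R\geq1$, let $\band(R)$ be the set of even Schwartz functions $F:\RR\to\CC$ such that $\supp\hat F\subseteq[-R,R]$ and
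\begin{equation}\label{eq:band}
|F(t)|+R^{-1}|F'(t)|\leq(1+|t|)^{-1}\qquad(t\in\RR).
\end{equation}
\end{dfn}

\begin{prp}[$L^1$ estimate]\label{prp:L1}
If $F\in\band(R)$ and $h\in L^\infty(\RR^2)$ is supported in $B(z_0,2r)$, then
\[
\|F(r\sqrt\opL)h\|_1\lesssim R\log(2R)\,|B(z_0,r)|\,\|h\|_\infty.
\]
\end{prp}

The proof is postponed to Section \ref{s:L1}. In this section we deduce Theorem \ref{thm:main} from it. Fix $\delta$ with $0<\delta<\min\{1,s-1\}$, and let $C^{1+\delta}$ be the H\"older space of bounded functions on $\RR$ with bounded, $\delta$-H\"older derivative. Then $L^\infty_s$ embeds continuously in $C^{1+\delta}$ \cite[\S6.2]{BL}.

\subsection{Compactly supported multipliers}

Part \ref{en:l1} of Theorem \ref{thm:main} is the first estimate of the next lemma, applied to $G(t)=\mm(t^2)$.

\begin{lem}\label{lem:compact}
Let $G\in C^{1+\delta}$ be even and supported in $[-2,2]$. For all $r>0$ and $f\in L^1\cap L^2$,
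\begin{equation}\label{eq:global}
\|G(r\sqrt\opL)f\|_1\lesssim\|G\|_{C^{1+\delta}}\|f\|_1.
\end{equation}
If $f$ is supported in $B(z_0,\rho)$, then also
\begin{equation}\label{eq:tail}
\int_{\RR^2\setminus B(z_0,3\rho)}|G(r\sqrt\opL)f|\lesssim(r/\rho)^{\delta/2}\|G\|_{C^{1+\delta}}\|f\|_1.
\end{equation}
\end{lem}

\begin{proof}
Assume that $\|G\|_{C^{1+\delta}}=1$. Then $\tilde G=G/\Phi$ is even and supported in $[-2,2]$, and $\|\tilde G\|_{C^{1+\delta}}\lesssim1$. Take an even Schwartz function $\varphi$ with $\int\varphi=1$ and $\supp\hat\varphi\subseteq[-1,1]$, and set $\psi(t)=\varphi(t)-\varphi(t/2)/2$. Define
\[
F_0=\tilde G*\varphi,\qquad F_k=\tilde G*\bigl(2^k\psi(2^k\cdot)\bigr)\quad(k\geq1),
\]
so that $G=\sum_{k\geq0}F_k\Phi$ uniformly. We have
\[
|F_k(t)|+2^{-k}|F_k'(t)|\lesssim2^{-k(1+\delta)}(1+|t|)^{-1}.
\]
For $|t|\leq4$ this follows from Taylor's formula, because the moments of order $0$ and $1$ of $\psi$ and $\psi'$ vanish. For $|t|>4$, the support of $\tilde G$ and the decay of $\varphi$ give the better bound $O(2^k(2^k|t|)^{-3})$. Thus $2^{k(1+\delta)}F_k$ is a bounded multiple of an element of $\band(2^k)$.

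If $f$ is supported in a box of radius $r$, then Proposition \ref{prp:smoothing} allows us to apply Proposition \ref{prp:L1} to $h=\Phi(r\sqrt\opL)f$, and we obtain
\begin{equation}\label{eq:piece}
\|(F_k\Phi)(r\sqrt\opL)f\|_1\lesssim(k+1)2^{-k\delta}\|f\|_1\lesssim2^{-k\delta/2}\|f\|_1.
\end{equation}
Countably many such boxes cover the plane. Cutting $f$ into disjoint pieces accordingly, we extend \eqref{eq:piece} to all $f\in L^1\cap L^2$. Summation over $k$ gives \eqref{eq:global}.

If $f$ is supported in $B(z_0,\rho)$, then $(F_k\Phi)(r\sqrt\opL)f$ is supported in $B(z_0,\rho+2^{k+1}r)$ by Proposition \ref{prp:fps}. So only the terms with $2^k>\rho/r$ contribute to \eqref{eq:tail}, and it suffices to sum \eqref{eq:piece} over these.
\end{proof}

\subsection{The weak type estimate}

We now prove part \ref{en:mh} of Theorem \ref{thm:main}. Assume that $\sup_{t>0}\|\mm(t\cdot)\eta\|_{L^\infty_s}=1$. Finitely many dilates of an interval on which $|\eta|\gtrsim1$ cover $[1/4,4]$, so the functions $\mm(t\cdot)$ are uniformly bounded in $C^{1+\delta}([1/4,4])$. In particular $\|\mm(\opL)\|_{L^2\to L^2}\lesssim1$. By Marcinkiewicz interpolation and duality, only the weak type $(1,1)$ bound needs proof.

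We first show that, if $b\in L^2$ is supported in $B(z_0,\rho)$, then
\begin{equation}\label{eq:offdiag}
\int_{\RR^2\setminus B(z_0,3\rho)}\bigl|\mm(\opL)\bigl(1-\Phi(\rho\sqrt\opL)\bigr)b\bigr|\lesssim\|b\|_1.
\end{equation}
Choose a smooth even $\chi$, supported in $\{1/2\leq|t|\leq2\}$, with $\sum_{j\in\ZZ}\chi(2^jt)=1$ for $t\neq0$. As $\opL$ is injective, the operator in \eqref{eq:offdiag} is the strong sum of the $G_j(2^j\sqrt\opL)$, where
\[
G_j(t)=\mm(4^{-j}t^2)\,\chi(t)\,\bigl(1-\Phi(2^{-j}\rho t)\bigr).
\]
Since $\Phi$ is a Schwartz function with $\Phi(0)=1$, we have $\|G_j\|_{C^{1+\delta}}\lesssim\min\{1,2^{-j}\rho\}$. We apply \eqref{eq:global} when $2^j\geq\rho$ and \eqref{eq:tail} when $2^j<\rho$, and sum two geometric series. This gives \eqref{eq:offdiag}.

Now fix $f\in L^1\cap L^2$ and $\alpha>0$. Let $\Omega$ be the set of centres of the boxes on which the mean of $|f|$ exceeds $\alpha$. The boxes centred at a point with $x\neq0$ have bounded eccentricity as they shrink, so $|f|\leq\alpha$ a.e.\ off $\Omega$ by Lebesgue's differentiation theorem. The radii of the boxes with mean exceeding $\alpha$ are bounded, because $|B(z,r)|\geq4r^2w(r)$. For each $z\in\Omega$ choose such a box centred at $z$, with radius more than half the supremum of the possible radii at $z$.

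By Vitali's selection procedure and \eqref{eq:engulf}, among the chosen boxes there are countably many disjoint ones, $B_i=B(z_i,r_i)$, such that the $B(z_i,\rho_i)$ with $\rho_i=5r_i$ cover $\Omega$. By construction,
\[
\sum_i|B_i|\leq\alpha^{-1}\|f\|_1,\qquad\int_{B(z_i,\rho_i)}|f|\leq\alpha|B(z_i,\rho_i)|.
\]
Write $f=g+\sum_ib_i$, where the $b_i$ are the restrictions of $f$ to disjoint measurable subsets of the $B(z_i,\rho_i)$, and $|g|\leq\min\{\alpha,|f|\}$.

Let $h_i=\Phi(\rho_i\sqrt\opL)b_i$ and $B_i^*=B(z_i,2\rho_i)$. By Proposition \ref{prp:smoothing}, $|h_i|\lesssim\alpha\chr_{B_i^*}$. If $r_j\leq r_i$ and $B_j^*$ meets $B_i^*$, then $B_j\subseteq B(z_i,6\rho_i)$ by \eqref{eq:engulf}. Since the $B_j$ are disjoint, \eqref{eq:doubling} yields
\[
\Bigl\|\sum_i|h_i|\Bigr\|_2^2\lesssim\alpha^2\sum_i\sum_{\substack{j:\,r_j\leq r_i\\B_j^*\cap B_i^*\neq\emptyset}}|B_j|\leq\alpha^2\sum_i|B(z_i,6\rho_i)|\lesssim\alpha\|f\|_1.
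\]
Hence $\tilde g=g+\sum_ih_i$ satisfies $\|\tilde g\|_2^2\lesssim\alpha\|f\|_1$, and $f=\tilde g+\sum_i(b_i-h_i)$ in $L^2$. By Chebyshev's inequality and \eqref{eq:offdiag},
\[
|\{|\mm(\opL)f|>2\alpha\}|\lesssim\frac{\|\tilde g\|_2^2}{\alpha^2}+\sum_i|B(z_i,3\rho_i)|+\sum_i\frac{\|b_i\|_1}{\alpha}\lesssim\frac{\|f\|_1}{\alpha}.
\]
This is the required weak type bound. \qed

\section{A Bernstein inequality for Schr\"odinger operators}\label{s:bernstein}

The following estimate takes the place of the spectral analysis in \cite[\S\S5--8]{DM1}. Its proof starts from a finite-difference form of the identity in \cite[Proposition 8.1]{DM1}, and then separates variables as in \cite[\S6]{APPS}.

\begin{prp}\label{prp:bernstein}
For all $F\in\band(R)$ and $\xi,\zeta\neq0$,
\[
\bigl\|F(\sqrt{\opH_\xi})-F(\sqrt{\opH_\zeta})\bigr\|_{L^2\to L^2}\leq3R\,\frac{|\xi^2-\zeta^2|}{|\xi\zeta|}.
\]
\end{prp}

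\begin{proof}
For $a>0$, define
\[
p_a(t)=at\,\frac{F(a)-F(t)}{a^2-t^2}.
\]
Since $F$ is even, the singularities at $\pm a$ are removable, and $p_a$ is an odd entire function of exponential type at most $R$. For $t>0$ we have $at/(a+t)\leq\min\{a,t\}$, so \eqref{eq:band} and the mean value inequality give
\[
|p_a(t)|\leq\min\{a,t\}\,\frac{|F(a)-F(t)|}{|a-t|}\leq\min\Bigl\{R,\frac2{|a-t|}\Bigr\}.
\]
Consequently $\|p_a\|^2\leq16R$. By the Paley--Wiener theorem, $\hat p_a$ is supported in $[-R,R]$. Hence $p_a=p_a*S$, where $S(t)=\sin(Rt)/(\pi t)$ and $\|S\|^2=R/\pi$. In other words,
\begin{equation}\label{eq:separate}
F(a)-F(b)=\frac{a^2-b^2}{ab}\int_\RR p_a(t)\,S(b-t)\,dt\qquad(a,b>0).
\end{equation}

Let $(e_n)$ and $(\tilde e_k)$ be orthonormal bases of eigenfunctions of $\opH_\xi$ and $\opH_\zeta$, with eigenvalues $a_n^2$ and $b_k^2$, where $a_n,b_k>0$. The two operators have the same form domain, and subtracting their forms gives
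\begin{equation}\label{eq:forms}
(a_n^2-b_k^2)\langle e_n,\tilde e_k\rangle=(\xi^2-\zeta^2)\langle V^{1/2}e_n,V^{1/2}\tilde e_k\rangle.
\end{equation}
Given finite sums $f=\sum_n\alpha_ne_n$ and $g=\sum_k\beta_k\tilde e_k$, put
\[
f_t=\sum_n\alpha_n\frac{p_{a_n}(t)}{a_n}\,e_n,\qquad g_t=\sum_k\beta_k\frac{S(b_k-t)}{b_k}\,\tilde e_k.
\]
By \eqref{eq:separate} and \eqref{eq:forms},
\[
\begin{split}
\bigl\langle\bigl(F(\sqrt{\opH_\xi})-F(\sqrt{\opH_\zeta})\bigr)f,g\bigr\rangle
&=\sum_{n,k}\alpha_n\overline{\beta_k}\,\bigl(F(a_n)-F(b_k)\bigr)\langle e_n,\tilde e_k\rangle\\
&=(\xi^2-\zeta^2)\int_\RR\langle V^{1/2}f_t,V^{1/2}g_t\rangle\,dt.
\end{split}
\]
On the other hand, $\xi^2V\leq\opH_\xi$ as forms, so
\[
\xi^2\int_\RR\|V^{1/2}f_t\|^2\,dt\leq\int_\RR\langle\opH_\xi f_t,f_t\rangle\,dt=\sum_n|\alpha_n|^2\|p_{a_n}\|^2\leq16R\|f\|^2.
\]
In the same way, $\zeta^2\int_\RR\|V^{1/2}g_t\|^2\,dt\leq(R/\pi)\|g\|^2$. The Cauchy--Schwarz inequality now gives the result, with constant $4/\sqrt\pi<3$.
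\end{proof}

\section{Proof of the \texorpdfstring{$L^1$}{L1} estimate}\label{s:L1}

It remains to prove Proposition \ref{prp:L1}. After a translation in $y$ and a rescaling in both variables, we may assume that $r=1$, $y_0=0$ and $w(|x_0|+1)=1$. We also take $\|h\|_\infty=1$. Then $h$ is supported in a rectangle with sides $O(1)$ centred at $(x_0,0)$, so
\begin{equation}\label{eq:h}
\sup_\xi\|h^\xi\|\lesssim1,\qquad\|h\|_2+\|yh\|_2\lesssim1.
\end{equation}
Let $u=F(\sqrt\opL)h$. We must show that $\|u\|_1\lesssim R\log(2R)$.

\subsection{A weighted Plancherel estimate}

We claim that
\begin{equation}\label{eq:weighted}
\|(e^{-i\tau y}-1)u\|_2^2\lesssim R\tau\qquad(0<\tau\leq1).
\end{equation}
Write $M(\xi)=F(\sqrt{\opH_\xi})$. By \eqref{eq:fibre}, the partial Fourier transform of $(e^{-i\tau y}-1)u$ is
\[
u^{\xi+\tau}-u^\xi=\bigl(M(\xi+\tau)-M(\xi)\bigr)h^\xi+M(\xi+\tau)\bigl(h^{\xi+\tau}-h^\xi\bigr).
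\]
The operators $M(\xi)$ are contractions. Combining this with Proposition \ref{prp:bernstein}, which we apply when $|\xi|\geq2\tau$, we obtain
\[
\|M(\xi+\tau)-M(\xi)\|_{L^2\to L^2}\lesssim\min\{1,R\tau/|\xi|\}.
\]
Plancherel's theorem and \eqref{eq:h} therefore give
\[
\|(e^{-i\tau y}-1)u\|_2^2\lesssim\int_\RR\min\{1,R\tau/|\xi|\}^2\,d\xi+\|(e^{-i\tau y}-1)h\|_2^2\lesssim R\tau+\tau^2,
\]
which proves \eqref{eq:weighted}.

\subsection{Conclusion}

By Proposition \ref{prp:fps}, $u$ is supported in $B(z_0,R+2)$. On this box, by \eqref{eq:ass},
\[
|x-x_0|\leq3R,\qquad|y|\lesssim R^{1+d}.
\]
Let $Y\geq1$ and $\tau=1/Y$. On the strip $Y\leq|y|\leq2Y$ we have $|e^{-i\tau y}-1|\gtrsim1$, and the part of $\supp u$ in this strip has area $O(RY)$. By the Cauchy--Schwarz inequality and \eqref{eq:weighted},
\[
\int_{Y\leq|y|\leq2Y}|u|\lesssim(RY)^{1/2}(R/Y)^{1/2}=R.
\]
Similarly, $\int_{|y|\leq1}|u|\lesssim R^{1/2}\|u\|_2\lesssim R^{1/2}$. Only $O(\log2R)$ of the strips with $Y=1,2,4,\dots$ meet the support of $u$, and so $\|u\|_1\lesssim R\log(2R)$. This proves Proposition \ref{prp:L1}, and with it Theorem \ref{thm:main}. \qed

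\end{document}
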